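# Universal high frequency wings of the dynamic structure factor in monatomic liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact form of the universality of short time dynamics suggested by x-ray scattering from liquid gallium. We treat classical atoms with an $r^{-n}$ core ($n\ge12$ an integer), a general analytic tail, and nonnegative three-body forces. At every density and temperature, the weight of $S(Q,\omega)$ above a large frequency $\Omega$ is $Q^4\exp\{-[1+o(1)](\Omega t_*)^{2n/(3n+2)}\}$, uniformly in the volume and down to the smallest wave-vectors. The memory function obeys the same law with $Q^2$ in place of $Q^4$. The time $t_*$ is obtained in closed form and depends only on the core, the mass and the temperature. The proof rests on a sharp inequality: no many-body collision has a complex-time singularity closer to the real axis than a head-on binary collision of the same energy.

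---

Inelastic x-ray scattering has shown that chemically very different liquids have much the same collective dynamics at short times. Gallium, with its partly covalent bonding, was a severe test. Scopigno *et al.* [1] found that it carries acoustic modes up to half the main diffraction wave-vector, and that its spectra follow the memory function already used for alkali metals and noble fluids. The fastest part of that function was modelled as $2\Gamma_\mu(Q)\delta(t)$, with $\Gamma_\mu\propto Q^2$ at small $Q$. They proposed that the short time dynamics is insensitive to bonding and structure. Later experiments added further elements [2], and transverse-like excitations in gallium [3]. This evidence consists of fits, and does not say whether any feature of the spectrum is exactly universal.

On the theoretical side, a universal scaling function is known in the hard sphere limit $n\to\infty$ [4]. At fixed $n$, the argument of Landau and Teller [5] links high frequencies to the singularities of a collision in complex time. Teubner developed it into stretched exponential spectra for two-body systems [6]. Its extensions to dense liquids [7,8] assume that a single pair is responsible. More recently, Straube *et al.* [9] argued from simulations and from the finiteness of all sum rules that dissipation spectra in liquids fall off exponentially. We know of no derivation of the decay law from the full equations of motion at liquid density. Two things must be excluded: that collisions of several atoms produce higher frequencies, and that the surrounding atoms cancel the contribution of the pair.

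In this paper we exclude both. The decay law that results is the one suggested by the two-body theory. What is new is the proof that its exponent and its constant are exact for the interacting liquid, together with its dependence on $Q$.

We consider atoms of mass $m$ in a periodic cube of side $L$, in the grand canonical ensemble at any temperature $T$ and fugacity $\zeta$. The pair potential behaves as $\varphi(r)\simeq k_BT(\sigma/r)^n$ for $r\to0$, with $n\ge12$ an integer. This defines the thermal diameter $\sigma$. We use units $m=k_BT=\sigma=1$ and take $L\ge4$. Let $w(r)=(1+r)^{-\gamma}$ with $\gamma>4$. We assume, for some $a_0>0$:

* The function $r^n\varphi(r)$ is analytic within a distance $a_0$ of $[0,\infty)$. In that region $|\varphi(r)|\le Cw(|r|)$ for $|r|\ge1$.
* The three-body potential, if present, is symmetric, translation invariant and nonnegative. For complex displacements smaller than $a_0$ it is analytic and bounded by $Cw(r_{12})w(r_{23})w(r_{13})$.

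Interactions between distinct atoms are summed over periodic images, and $r_{ij}$ is the distance on the torus. The class contains the Lennard-Jones liquid, and allows damped Friedel oscillations, shoulders and bond-bending terms.

Let $\rho_Q=\sum_je^{i\mathbf Q\cdot x_j}$, and let $S(Q,\omega)d\omega$ be the spectral measure of $F(t)=\langle\rho_Q(t)\rho_Q^*\rangle/\langle N\rangle$. As in Ref. [1], the memory function is defined by $\ddot F+\omega_0^2F+M*\dot F=0$ with $\omega_0^2=Q^2/S(Q)$, and $\tilde M'(Q,\omega)$ is its cosine transform. Put

$$\alpha=\frac12+\frac1n,\qquad \nu=\frac{2n}{3n+2},\qquad t_*=\Big(\frac{3n+2}{n+2}\Big)^{1/\nu}\frac{\sqrt\pi\,\Gamma(\frac32+\frac1n)}{\Gamma(\frac1n)}\;\sigma\sqrt{\frac m{k_BT}}.$$

Our result is the following. *As $k\to\infty$, the frequency moments satisfy*

$$\mu_{2k}\equiv\int\omega^{2k}S(Q,\omega)\,d\omega=Q^4\Big(\frac{2k}{e\nu}\Big)^{2k/\nu}t_*^{-2k}\,e^{o(k)}.\tag1$$

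*As $\Omega\to\infty$,*

$$\int_\Omega^\infty S\,d\omega=Q^4e^{-[1+o(1)](\Omega t_*)^\nu},\qquad \int_\Omega^\infty\tilde M'\,d\omega=Q^2e^{-[1+o(1)](\Omega t_*)^\nu}.\tag2$$

*For any fixed $Q_{\max}$, the errors are uniform in $L$ and in the allowed wave-vectors with $0<Q\le Q_{\max}$.*

The laws therefore hold in every thermodynamic limit. For the Lennard-Jones liquid, $\nu=12/19$ and $t_*\simeq0.668\,\sigma\sqrt{m/k_BT}$.

We prove Eq. (1) in five steps and then deduce Eq. (2). The constants $c,C$ never depend on $L$, $Q$, $k$ or the number of atoms. For complex vectors, $z\cdot z$ is the bilinear square and $|z|$ the Hermitian norm.

**The first step** compares all collisions with the head-on one. At unit energy the latter obeys $\ddot R=2nR^{-n-1}$, $R(0)=1$, $\dot R(0)=0$. In imaginary time, $U(s)=R(is)$ satisfies $U''=-2nU^{-n-1}$ and $U'^2=4(U^{-n}-1)$. It reaches zero at $\tau=B(\alpha,\frac12)/2n$, where $B$ is Euler's function. With $A=1-U$, we have for $n\ge12$

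$$A\ge ns^2,\qquad \frac{1.41}n<\tau<0.118,\qquad \int_0^\tau\frac{ds}{U^2}=\frac{B(\frac12-\frac1n,\frac12)}{2n}<0.15.\tag3$$

The numerical bounds are tightest at $n=12$.

*Take any number of atoms, and let any set of pairs ("links") interact through $r^{-n}$. Every real trajectory of energy at most 1 is analytic for $|\mathrm{Im}\,t|<\tau$.*

Since energy is conserved, it suffices to continue along $t=is$ from arbitrary real data. Let link $a$ have initial length $r_a\ge1$, and put $u_a=r_a^{-n}$. Label the shortest link $0$, and set $\epsilon=\sum_{b\ne0}u_b$ and $K=1-u_0-\epsilon$. The kinetic energy is at most $K$, so relative speeds are at most $2\sqrt K$. The link vectors obey

$$z_a''=-\frac{2nz_a}{(z_a\cdot z_a)^{1+n/2}}+f_a,\qquad |f_a|\le\sum_{b\neq a}F_b,\qquad F_b=\frac{n|z_b|}{|z_b\cdot z_b|^{1+n/2}}.$$

Thus $z_a/r_a$ is the sum of a real unit vector, an imaginary vector of norm at most $Y=2\sqrt Ks$, and a remainder. The norm of the remainder is at most the double time integral of $F_a+\sum_bF_b$. Let $p$ and $q$ be the norms of its parts parallel and perpendicular to the unit vector, and define

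$$G=(1-p)^2-\kappa(Y+q)^2,\qquad \kappa=\tfrac{15}{13}\ge\tfrac{n+3}{n+1}.$$

If $p<1$ and $G>0$, then

$$|z_a\cdot z_a|\ge r_a^2G,\qquad F_a\le n\,\frac{u_a}{r_a}\,G^{-(n+1)/2}.\tag4$$

Indeed $|z\cdot z|\ge|z_\parallel|^2(1-x)$ with $x=|z_\perp|^2/|z_\parallel|^2$, and Bernoulli's inequality gives $(1+x)(1-x)^{-n-2}\le(1-x)^{-n-3}\le(1-\kappa x)^{-n-1}$. We shall also use

$$\kappa(Y+q)^2\le\kappa'q^2+\frac{\kappa\kappa'}{\kappa'-\kappa}Y^2\qquad(\kappa'>\kappa).\tag5$$

Suppose first that $K+\epsilon\ge0.1$. Let $\bar U(s)=U(\sqrt{0.95}\,s)$ and $\bar A=1-\bar U$. The function $U$ falls from $5/8$ to $0$ in a time at most $1.01(5/8)^{1+n/2}/(n+2)<0.023\tau$. Hence $\bar A\le3/8$ on $[0,\tau]$.

The inequalities $F_a\le nu_a\bar U^{-n-1}$ hold strictly at $s=0$. As long as they hold,

$$\sqrt{p^2+q^2}\le\frac{(2u_0+\epsilon)\bar A}{1.9}\le D\equiv(1-K/2)\bar A.$$

For $s>0$ take $\kappa'=\bar U/\bar A$ in Eq. (5). Since $(1-p)^2-(1-D)^2\ge q^2(1-D)/D\ge\kappa'q^2$, we get

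$$G\ge\bar U^2+K\bar U\Big[\bar A-\frac{4\kappa s^2}{1-(1+\kappa)\bar A}\Big].$$

The bracket is nonnegative. For $\bar A\le1/4$, Eq. (3) gives $\bar A[1-(1+\kappa)\bar A]\ge5.2s^2>4\kappa s^2$. For $1/4\le\bar A\le3/8$ the same product exceeds $0.072$, while $4\kappa\tau^2<0.065$. Therefore $G\ge\bar U^2$. Since $r_a>1$, Eq. (4) returns the assumed inequalities in strict form, and by continuity they persist up to $\tau$.

Suppose next that $0<K+\epsilon<0.1$; the value zero is the head-on collision itself. Write $z_0=r\hat e$ with $r=(z_0\cdot z_0)^{1/2}$. We apply the same continuity argument to

$$F_b\le nu_bU^{1-n}\ \ (b\ne0),\qquad |r|^{-n-1}\le u_0U^{-n-1},\qquad|\hat e|\le1.05.\tag6$$

For a link $b\neq0$ these imply $\sqrt{p^2+q^2}\le(1.05u_0+2\epsilon)A/2\le0.575A$. The concave function $[(1-p)^2-\frac32q^2]^{1/2}$ equals 1 at the origin and exceeds $0.32$ on the disc of radius $0.575$. It is therefore at least $1-0.68A$. By Eq. (3), $5Y^2\le\min(A/6,\,0.028)$. Equation (5) with $\kappa'=3/2$ now gives

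$$G\ge(1-0.68A)^2-\min(A/6,\,0.028)\ge(1-\tfrac56A)^2\ge U^{5/3}.$$

For the middle inequality, use $A/6$ when $A\le\frac12$ and $0.028$ otherwise. As $5(n+1)/6\le n-1$, Eq. (4) restores the first condition in (6) strictly.

For link $0$, introduce $J=z_0\times z_0'$. Then

$$J'=z_0\times f_0,\qquad \hat e'=\frac{J\times\hat e}{r^2},\qquad r''=-\frac{2n}{r^{n+1}}+\frac{J\cdot J}{r^3}+\hat e\cdot f_0.$$

Here $r_0<1.01$, $|z_0|\le r_0+Y+1.05A<2.2$ and $|f_0|\le n\epsilon U^{1-n}$. Also $(|U'|U^2)'\ge(2n-8)U^{1-n}\ge\frac43nU^{1-n}$. Therefore

$$|J|\le2.1\sqrt K+1.7\epsilon|U'|U^2,\qquad \int_0^s\frac{|J|}{|r|^2}\le0.315\sqrt K+1.7\epsilon<0.19.$$

It follows that $|\mathrm{Im}\,\hat e|<0.2$, and so $|\hat e|^2=1+2|\mathrm{Im}\,\hat e|^2<1.08$. This restores the third condition. Finally, $|U'|\le2U^{-n/2}$ gives $|J|^2/|r|^3\le(9K+3\epsilon)U^{-n-1}$, so that

$$|r''|\le(2nu_0+9K+3\epsilon+1.05n\epsilon)U^{-n-1}\le A''.$$

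Because $r'(0)$ is purely imaginary, $\mathrm{Re}\,r\ge r_0-A\ge r_0U$. This restores the second condition and proves the statement.

In both cases we obtained $|z_a\cdot z_a|\ge r_a^2U^2$ and $\sum_aF_a\le2nU^{-n-1}$. During a real time $\tau$, a link stays longer than $\max(1,r_a-2\tau)\ge r_a/2$. Hence, for any $\delta>0$, the atomic positions $z_i(t)$ and the links satisfy

$$|z_i(t)-z_i(0)|\le C_\delta,\qquad |z_a\cdot z_a|\ge r_a^2/C_\delta\qquad\text{for }|t|\le(1-\delta)\tau.\tag7$$

These bounds are stable under perturbations. Measure deviations in the norm $\sum_i|\cdot|$. In a small fixed tube around the trajectory, the forces have a Lipschitz constant at most $C_\delta\sum_ar_a^{-n-2}\le C_\delta$. By Gronwall's inequality along rays, (7) survives additional complex analytic forces and changes of initial velocity whose norms are below a threshold depending only on $\delta$ and $n$.

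**The second step** is an equilibrium estimate in the spirit of Ruelle's superstability bounds [10]. For a set $X$ of $l$ atoms, let $V_0(X)=\sum r_{ij}^{-n}$, summed over pairs with $r_{ij}\le1$. Let $E(X)$ be $V_0(X)$ plus the kinetic energy. We show that for each $\delta>0$ the $l$-point density obeys

$$\rho^{(l)}(X)\le C_\delta^{\,l}\,e^{-(1-\delta)V_0(X)}.\tag8$$

Divide the box into equal cells of side between $1/4$ and $1/2$, with occupations $N_c$. Split a cell holding $j\ge2$ atoms into $q^3$ subcells, with $q=\lfloor(j/2)^{1/3}\rfloor$. At least $j/2$ pairs share a subcell, so the cell has $V_0\ge jq^n/2$. Together with Hölder's inequality this gives, for every $\delta>0$,

$$\sum_{i<j}(1+r_{ij})w(r_{ij})+\sum_i\Big(\sum_jw(r_{ij})\Big)^2\le C\sum_cN_c(X)^3\le\delta V_0(X)+C_\delta l.\tag9$$

Now $\rho^{(l)}=\zeta^le^{-V(X)}\langle e^{-W}\rangle$, where $V(X)$ is the potential energy of $X$ and $W$ its interaction with the fluid. By (9), $V(X)\ge(1-\delta)V_0(X)-C_\delta l$. Dropping the nonnegative terms of $W$ gives $-W\le\sum_cb_cN_c$. Here $b_c=C\sum_{c'}w_{cc'}N_{c'}(X)$, and $w_{cc'}$ is $w$ at the distance between the cells.

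Tilt the ensemble by $\exp(\lambda\sum b_cN_c)$, $0\le\lambda\le1$, and fix the atoms outside a cell $c$. For arbitrarily large $H$, the weight of $j$ atoms in $c$, relative to the empty cell, is at most $\exp[-Hj^2+(C_H+h_c)j]$, where $h_c=b_c+C\sum_{c'\ne c}w_{cc'}N_{c'}$. This is below $e^{-j}$ once $j>(C_H+h_c+1)/H$. The mean occupations therefore satisfy

$$\bar N_c\le C_H'+\frac{b_c}H+\frac CH\sum_{c'}w_{cc'}\bar N_{c'}.$$

Choose $H$ so that the last, symmetric, kernel has row sums at most $1/2$. Iteration gives $\sum b_c\bar N_c\le C\sum(b_c+b_c^2)$. Integrating over $\lambda$ yields $\ln\langle e^{-W}\rangle\le C\sum_cN_c(X)^2$, and (9) then proves (8).

In particular the density is bounded. For small $d$ and large $C_1$, Markov's inequality gives a probability at least $1/2$ to the event

$$\mathcal E=\Big\{\text{no atom within }2d\text{ of the origin, and }\textstyle\sum_jw(|x_j|)\le C_1\Big\}.$$

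On $\mathcal E$, one or two atoms inserted within $d$ of the origin have a bounded interaction with the fluid. Inserting one shows that $cL^3\le\langle N\rangle\le CL^3$.

**The third step** splits the derivative $P=\partial_t^k\rho_Q|_{t=0}$ into clusters. Recall that $\mu_{2k}=\langle|P|^2\rangle/\langle N\rangle$.

Multiply the potential of each pair $a$ by a switch $\lambda_a$, and each three-body term by the product of its three switches. Then $P$ is a polynomial in the switches, of degree at most $3k/2$. Let $\Delta_a$ be the difference between $\lambda_a=1$ and $\lambda_a=0$. The physical $P$ is the sum over all graphs of $(\prod_a\Delta_a)P$, with the switches outside the graph set to zero.

We resum this in Penrose's manner [11]. Order the pairs, and reduce each graph to a forest by discarding every edge that closes a cycle with earlier edges. The graphs with a given forest arise by adding any subset of the pairs that close such a cycle. Summing over those subsets sets their switches to 1. Since $P$ is additive over decoupled groups of atoms, forests with two nontrivial components contribute nothing. Thus

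$$P=\sum_{\mathcal T}P_{\mathcal T},$$

where the sum runs over trees, including single atoms. The term $P_{\mathcal T}$ depends only on the set $X$ of atoms in $\mathcal T$, and vanishes unless $|X|\le2k$.

Fix $0<\delta<1/4$, a small $d<\min(1,a_0/4)$ and $\Lambda\ge1$, and put

$$\theta(r)=(1+r)\big[2\cdot\mathbf 1_{r\le d}+w(r)/\Lambda\big].$$

We claim that for large $k$ and any $E\ge\max(E(X),\delta k)$,

$$|P_{\mathcal T}|\le CQ^2\,k\cdot k!\,\Big[\frac{E^\alpha}{(1-\delta)\tau}\Big]^k\prod_{a\in\mathcal T}\theta(r_a).\tag{10}$$

Let the switches of tree edges longer than $d$ be complex, with $|\lambda_a|\le2\Lambda/w(r_a)$. All other switches are 0 or 1. Use as reference the motion under the pure $r^{-n}$ forces of the switched-on pairs with $r_a\le d$. Multiplying lengths by $E^{1/n}$ and times by $E^\alpha$ reduces it to the first step. In the original units, displacements within the tube are $O(E^{-1/n})$, so all potentials are analytic there.

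The remaining forces have total norm at most $C(V_0+|X|)$, with $C$ depending on $\delta$, $d$ and $\Lambda$:

* The correction to the core force of a short pair is $O(r_a^{-n})$.
* Each long tree edge contributes $O(\Lambda)$.
* Other long pairs, and triples without a tree edge, are summed by (9).
* A triple with tree edges $ij$ and $ij'$ contributes $O(\Lambda^2w(r_{jj'}))$. So does a triple whose only tree edge is $ij$, where $j$ is the end farther from a chosen root. In either case $(j,j')$ determines $i$, so (9) applies again.

After rescaling, this norm is $O(E^{-1/n})\to0$. Hence (7) holds for the full motion.

Momentum is conserved for all values of the switches. For $k\geq2$ we may therefore replace $\rho_Q(t)$ by

$$\sum_{i\in X}\big[e^{i\mathbf Q\cdot z_i}-e^{i\mathbf Q\cdot x_i}-i\mathbf Q\cdot(z_i-x_i)e^{i\mathbf Q\cdot x_{\rm root}}\big],$$

where $x_i=z_i(0)$. This is bounded by $CQ^2k\prod_{a\in\mathcal T}(1+r_a)$. Apply Cauchy's estimate on $|t|=(1-\delta)\tau E^{-\alpha}$. For a short edge, $\Delta_a$ costs a factor 2. For a long edge, $\Delta_a=\int_0^1d\lambda_a\,\partial_{\lambda_a}$ gives a factor $w(r_a)/\Lambda$, again by Cauchy's estimate. This proves (10).

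**The fourth step** is the upper bound. Set $B_k=k!\,\tau^{-k}(2\alpha k/e)^{\alpha k}$. Since $1/\nu=1+\alpha$ and $t_*=2\alpha\tau(1+1/\alpha)^{1+\alpha}$, Stirling's formula turns Eq. (1) into

$$\mu_{2k}=Q^4B_k^2\,e^{o(k)}.$$

The moments are log-convex, so it suffices to prove both bounds for odd $k$.

For odd $k$, each $P_{\mathcal T}$ is odd in the velocities of its atoms. Disjoint trees therefore do not contribute to $\langle|P|^2\rangle$, whatever the correlations of the positions. For two overlapping trees whose atoms form a set $Z$ of size $l$, use (10) with $E=E(Z)+\delta k$, together with

$$E^{2\alpha k}\le\Big[\frac{2\alpha k}{e(1-\delta)}\Big]^{2\alpha k}e^{(1-\delta)E}.$$

The union of the trees is a connected graph on $Z$. Each of its edges lies in one tree or in both, which gives a weight $2\theta+\theta^2\le7\theta$. The sum of the $\theta$ factors over both trees is thus at most

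$$l^2\,e^{7\sum_{i<j}\theta(r_{ij})}\sum_{\mathcal S}\prod_{a\in\mathcal S}7\theta(r_a).$$

Here $\mathcal S$ runs over the $l^{l-2}$ spanning trees of $Z$, and $l^2$ allows for single-atom trees. By (9) the exponential is at most $C_\delta^le^{\delta V_0/2}$. Using (8) with $\delta/2$, and integrating over velocities and positions, we find for large $k$

$$\langle|P|^2\rangle\le L^3Q^4B_k^2\,e^{8\delta k}\sum_{l\ge1}\frac{l^l}{l!}\,C_\delta^l\,\Big(\int\theta\,d^3r\Big)^{l-1}.\tag{11}$$

This $C_\delta$ does not depend on $d$ or $\Lambda$, while $\int\theta\,d^3r\le C(d^3+1/\Lambda)$. The series therefore converges for small $d$ and large $\Lambda$. As $\delta$ is arbitrary, the upper bound follows.

**The fifth step** is the lower bound. Define $r_*$ by $r_*^{-n}=\frac32\alpha k$. Call a pair isolated if its separation is at most $r_*$ and no other atom lies within $2d$ of its midpoint. For large $k$, isolated pairs are disjoint, so at fixed positions their velocities form independent blocks. The velocity average of $|P|^2$ is then at least the sum, over the blocks, of the variance of the conditional mean of $P$ given the block.

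Each conditional mean is a polynomial of degree at most $k$ in six Gaussian variables. Its variance is at least $k^{-C}$ times its squared gradient at zero. Indeed, it is a combination of at most $(k+1)^6$ normalized Hermite products, whose first derivatives at zero are at most $\sqrt k$.

Insert a pair into the fluid at $\pm r\hat u/2$, with velocities $\pm g\hat u/2$, where $\hat u$ is a real unit vector. Put $\Phi(r)=\langle\mathbf 1_{\mathcal E}\,\partial_gP\rangle_{g=0}$, averaged over the fluid. The insertion formula, the boundedness of $W$ on $\mathcal E$ and the Schwarz inequality give

$$\mu_{2k}\ge ck^{-C}\int d\hat u\int_0^{r_*}dr\,r^2e^{-\varphi(r)}|\Phi(r)|^2.\tag{12}$$

We bound $\Phi$ from below by continuing it to complex $r$. It is meromorphic for $|r|\le r_*$, with its only pole at $0$.

To find the leading term at the pole, give degree 1 to the relative position $x$ of the pair, degree $-n/2$ to its relative velocity, and degree 0 to all other variables. The part $\mathcal L_0$ of the Liouville operator that generates the pure core motion of the pair has degree $-1-n/2$. All other parts have higher degree. The degree 0 part of $\rho_Q$ is annihilated by $\mathcal L_0$, and its $k$-th derivative has degree at least $-(k-1)(1+n/2)$. The next part of $\rho_Q$ is $-(\mathbf Q\cdot x)^2/4$. The lowest term of $P$ is therefore $-\mathcal L_0^k(\mathbf Q\cdot x)^2/4$, of degree $2-k(1+n/2)$.

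This term does not involve the fluid. Since $\mathcal L_0=2nr^{-n-1}\partial_g$ at zero velocity,

$$\Phi(r)=-\frac{(R^2)^{(k+1)}(0)}{8n}\,(\mathbf Q\cdot\hat u)^2\,r^{1-(k-1)(1+n/2)}\,f(r),\tag{13}$$

where $f$ is analytic and $f(0)=\mathrm{Prob}(\mathcal E)\ge1/2$.

To evaluate the coefficient, put $y=\dot R/2$. Then $R^{-n}=1-y^2$, $\partial_t^2R^2=8+(4n-8)R^{-n}$, and

$$t=\frac1n\int_0^y(1-y'^2)^{-1-1/n}dy'.$$

This is a Schwarz–Christoffel map. It shows that the even function $R^{-n}$ is analytic outside two wedges of opening $\pi-2\pi/n$, which point outwards from $\pm i\tau$. Near those points $R^{-n}\sim C(1+t^2/\tau^2)^{-\beta}$, with $\beta=2n/(n+2)$ and $C\neq0$. By the transfer theorem [12], such a singularity makes the coefficient of $t^{2j}$ asymptotic to $C(-\tau^{-2})^jj^{\beta-1}/\Gamma(\beta)$. Thus $|(R^2)^{(k+1)}(0)|=k!\,\tau^{-k}e^{o(k)}$.

On the circle $|r|=r_*$, the proof of (10) still applies, for three reasons.

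* The reference motion of the pair is $rR(t/r^{1+n/2})\hat u$, which obeys (7) also for complex $r$.
* On $\mathcal E$, all edges from the pair to the fluid are long. We measure their lengths from the origin.
* A complex $g$ with $|g|\le1$ is a vanishing perturbation after rescaling, so $\partial_g$ is bounded by Cauchy's estimate.

Only trees that meet the pair depend on $g$. If $X'$ is the set of fluid atoms in such a tree, take $E=r_*^{-n}+E(X')$. Then

$$E^{\alpha k}\le r_*^{-k(1+n/2)}e^{2E(X')/3}.$$

By (8), the averaged sum over trees converges as in (11). If a tree contains both inserted atoms, one edge on the path between them is simply bounded by $\theta\le5$. Comparing with (13), we obtain $|f|\le e^{2\delta k}$ on the circle, for large $k$ and $|\mathbf Q\cdot\hat u|\ge Q/2$.

Let $I$ be the real interval on which $2\alpha k\le r^{-n}\le2\alpha k(1+\eta)$. In the variable $r/r_*$ it is a fixed segment inside the unit disc. Its harmonic measure $h>0$, seen from the origin, depends only on $\eta$ and $n$. The maximum principle for $\ln|f|$ gives

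$$\tfrac12\le|f(0)|\le\big(\max_I|f|\big)^h\,e^{2\delta k}.$$

Hence $\max_I|f|\ge e^{-3\delta k/h}$. Cauchy's estimate gives $|f'|\le Ce^{2\delta k}/r_*$ on $I$, and so $\int_I|f|^2dr\ge c\,r_*e^{-11\delta k/h}$.

On $I$ we also have $\varphi\le2\alpha k(1+\eta)+o(k)$ and $r^{-k(1+n/2)}\ge(2\alpha k)^{\alpha k}$. Equations (12) and (13) then yield

$$\mu_{2k}\ge Q^4B_k^2\exp[-2\alpha\eta k-11\delta k/h-o(k)].$$

Choosing first $\eta$ and then $\delta$ small completes the proof of Eq. (1).

The memory function has the same moments, up to a shift and a factor $Q^2$. The normalized current correlation $-\ddot F/Q^2$ has moments $c_j=\mu_{2j+2}/Q^2$. Its memory kernel is $\omega_0^2+M(t)$, whose spectrum is nonnegative [13]. Call the moments of this kernel $m_j$, so that $m_j=\pi^{-1}\int\omega^{2j}\tilde M'd\omega$ for $j\ge1$. Differentiating the memory equation at $t=0$ gives $c_{j+1}=\sum_{i=0}^jm_ic_{j-i}$. Positivity and log-convexity imply

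$$c_{j+1}-jc_1c_j\le m_j\le c_{j+1}.$$

Fix a large $j_0$. Log-convexity and Eq. (1) give $c_1\le c_{j_0}^{1/j_0}\le C$ and $c_{j+1}/c_j\ge(c_{j+1}/c_{j_0})^{1/(j+1-j_0)}\ge cj^3$. Thus $m_j/c_{j+1}\to1$ uniformly, and Eq. (1) holds for $\tilde M'$ with $Q^2$ in place of $Q^4$.

It remains to pass from moments to wings. Let $d\varrho$ stand for $S\,d\omega/Q^4$ or $\tilde M'd\omega/Q^2$ on $\omega>0$, and let $y=(\omega t_*)^\nu$. We have shown that

$$\int y^q\,d\varrho=(q/e)^qe^{o(q)}\qquad\text{for }q\in(2/\nu)\mathbb N.$$

Markov's inequality with $q\simeq y_0$ gives $\varrho(y\ge y_0)\le e^{-y_0+o(y_0)}$.

For the converse, compare with the moments of order $q'\simeq(1\pm\eta)q$. The regions $y>(1+\eta)q$ and $y<(1-\eta)q$ carry fractions at most $\exp\{q[\ln(1\pm\eta)\mp\eta]+o(q)\}$ of the $q$-th moment, and both fractions tend to zero. The window between them therefore has weight at least $e^{-q(1+\eta)-o(q)}$. Taking $q$ just above $y_0/(1-\eta)$, and then $\eta$ small, proves Eq. (2).

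In conclusion, the universality proposed in Ref. [1] holds exactly at the shortest times for this class of interactions. Two liquids with the same core, mass and temperature have the same leading decay of their spectral wings, whatever their density, structure, attractive forces or angular forces. The factor $Q^2$ fitted to the microscopic process in gallium has a proven counterpart in the wings of the memory function. These wings are neither the flat spectrum of an instantaneous process nor exponentially small. Since $\nu<1$, the short time series of $F(t)$ has zero radius of convergence at every state point.

The result fixes the leading term of the logarithm of the spectral weight. It does not give the prefactor, through which the structure can enter, or the frequency at which the law sets in, and it makes no claim about the Brillouin peak. It concerns classical model forces, which in a real metal apply only over a limited range of collision energies. The restriction $n\ge12$ comes from the estimates of the first step, and softer cores remain open.

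---

[1] T. Scopigno, A. Filipponi, M. Krisch, G. Monaco, G. Ruocco and F. Sette, Phys. Rev. Lett. **89**, 255506 (2002).

[2] T. Scopigno, G. Ruocco and F. Sette, Rev. Mod. Phys. **77**, 881 (2005).

[3] S. Hosokawa *et al.*, Phys. Rev. Lett. **102**, 105502 (2009).

[4] J. W. Dufty and M. H. Ernst, *Exact short time dynamics for steeply repulsive potentials*, arXiv:cond-mat/0401635, extending earlier work of I. M. de Schepper.

[5] L. Landau and E. Teller, Phys. Z. Sowjetunion **10**, 34 (1936).

[6] M. Teubner, *Correlation functions in classical gases at high frequency*, Phys. Rev. E **65**, 031204 (2002).

[7] M. Teubner and D. Schwarzer, *Vibrational energy relaxation in classical fluids*, I and II, J. Chem. Phys. (2003, 2004).

[8] R. E. Larsen and R. M. Stratt, J. Chem. Phys. **110**, 1036 (1999).

[9] A. V. Straube, B. G. Kowalik, R. R. Netz and F. Höfling, arXiv:2004.07631. That work treats single-particle friction and shear viscosity.

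[10] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[11] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. Bak (Benjamin, 1967). For the edge-ordering version see A. Procacci and S. A. Yuhjtman, Lett. Math. Phys. **107**, 31 (2017).

[12] P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).

[13] U. Balucani and M. Zoppi, *Dynamics of the Liquid State* (Clarendon, Oxford, 1994).
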